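\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{The Bilinear Maximal Function over curved hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$ we determine the exponents for which the bilinear maximal function of every hypersurface in $\R^{2n}$ with nonvanishing Gaussian curvature maps $L^{p_1}\times L^{p_2}$ to $L^p$. We also show that three nonvanishing principal curvatures give the $L^2\times L^2\to L^1$ bound in every dimension. Counterexamples show that both results are optimal.
\end{abstract}
\maketitle

\section*{Introduction}

A locally integrable function can be recovered almost everywhere from its averages over shrinking balls. If the balls are replaced by the dilates of a hypersurface, the same question leads to a maximal function whose bounds depend on curvature. For the sphere these bounds are due to Stein \cite{S76} and Bourgain \cite{B86}. Greenleaf \cite{G81} showed that $k\ge2$ nonvanishing principal curvatures give $L^p$ bounds for $p>(k+1)/k$, and Sogge \cite{So95} extended this to $k=1$. In particular, two curvatures suffice for $L^2$ boundedness, whatever the dimension.

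We study the bilinear version of this theory. Let $\Sigma\subset\R^n\times\R^n$ be a smooth hypersurface with surface measure $d\sigma$, and let $d\mu=\psi\,d\sigma$ with $\psi\in C_c^\infty(\Sigma)$. For Schwartz functions on $\R^n$ put
\begin{equation}\label{eq:M}
\M_\mu(f,g)(x)=\sup_{t>0}\left|\int_\Sigma f(x-ty)\,g(x-tz)\,d\mu(y,z)\right|.
\end{equation}

For the unit sphere, this operator was introduced in \cite{GGIPS} and studied further in \cite{BGHHO}. Jeong and Lee \cite{JL} found its sharp range for $n\geq2$. The case $n=1$ was settled by Dosidis and Ramos \cite{DR} and by Christ and Zhou \cite{CZ}. Lee and Shuin \cite{LS} treated plane curves and a family of degenerate model surfaces whose slices, like those of the sphere, are dilates of each other. See \cite{Bo} for a survey.

Much less is known for a general $\Sigma$ with $k$ nonvanishing principal curvatures. Chen, Grafakos, He, Honz\'ik and Slav\'ikov\'a \cite{CGHHS} proved the $L^2\times L^2\to L^1$ bound when $k>n+2$, and a multilinear version appears in \cite{GHHP}. The smoothing estimates of Borges, Foster and Ou \cite{BFO} apply when $k>n+1$; see also \cite{CLS}. To our knowledge this is the weakest condition in the literature. It grows with the dimension, and no hypersurface in $\R^4$ satisfies it.

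This leaves two problems open: to find the range that nonvanishing Gaussian curvature guarantees, and to find how many curvatures the $L^2\times L^2\to L^1$ bound needs. We solve both. We make no assumption on convexity or on the position of the origin.

\begin{theorem}\label{th:1}
Let $n\ge2$, $1\le p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. The estimate
\begin{equation}\label{eq:bound}
\|\M_\mu(f,g)\|_{L^p}\le C_\mu\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}
\end{equation}
holds for every $\mu$ carried by a hypersurface with nonvanishing Gaussian curvature if and only if
\begin{equation}\label{eq:range}
\frac n{p_1}+\frac1{p_2}<n\qquad\text{and}\qquad\frac1{p_1}+\frac n{p_2}<n.
\end{equation}
If either inequality fails, then \eqref{eq:bound} fails for an ellipsoid centered at the origin.
\end{theorem}

\begin{figure}[h]
\begin{tikzpicture}[scale=3.5]
\fill[yellow!25] (0,0)--(1,0)--(2/3,2/3)--(0,1)--cycle;
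\draw (1,0)--(1,1)--(0,1);
\draw[blue] (1,0)--(0,0)--(0,1);
\draw[red] (1,0)--(2/3,2/3)--(0,1);
\draw[dashed] (1,0.5)--(0.5,1);
\draw[->,dotted] (1,0)--(1.2,0) node[right]{$1/p_1$};
\draw[->,dotted] (0,1)--(0,1.2) node[left]{$1/p_2$};
\node[below] at (1,0) {$(1,0)$};
\node[left] at (0,1) {$(0,1)$};
\node[below left] at (2/3,2/3) {$(\frac n{n+1},\frac n{n+1})$};
\end{tikzpicture}
\caption{The range \eqref{eq:range} for $n=2$. The range for the sphere extends to the dashed line.}
\end{figure}

The proof resembles the one that Dosidis and Ramos \cite{DR} used for the circle, and uses their idea of pointwise domination. They cut the circle into sectors and applied the Cauchy--Schwarz inequality with a singular power weight, which curvature then paid for. This dominated the operator by a product of $L^q$-type maximal functions. Here the singular set is the diagonal $y=z$. On a sector at distance $\e$ from it, Cauchy--Schwarz costs a factor $\e^{-1}$, as in the classical bilinear estimates for transversal waves, while curvature returns $\e^{n-1}$. The resulting estimate dominates each frequency piece of $\M_\mu$ by $L^2$ maximal functions multiplied by square functions.

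Our second result allows some of the curvatures to vanish.

\begin{theorem}\label{th:2}
Let $n\ge2$, and suppose that $\Sigma$ has at least $k$ nonvanishing principal curvatures at each point of the support of $\mu$. If $k\ge3$, then $\M_\mu$ is bounded from $L^2\times L^2$ to $L^1$. More generally, there is $q_0<2$ such that it is bounded from $L^q\times L^q$ to $L^{q/2}$ for $q_0<q\le2$. For $k\ge4$ one may take $q_0=1+1/\lfloor k/2\rfloor$.

For $k=2$ the $L^2\times L^2\to L^1$ bound is false in general.
\end{theorem}

When $k\geq4$, one of the two functions sees enough curvature by itself, and Cauchy--Schwarz removes the other. When $k=3$ this argument can be exactly critical. We then show that an improved estimate is available outside a set of small measure, and that such a set contributes little.

The counterexample for Theorem \ref{th:1} tests a sheared sphere on a ball and a union of thin shells. The one for Theorem \ref{th:2} is a saddle that contains an affine subspace of codimension two.

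We do not decide whether weak type bounds hold on the two slanted sides of the region \eqref{eq:range}. The best value of $q_0$ for $3\le k<2n-1$ also remains open.

\section*{Boundedness of the Bilinear Maximal function}

Write $Y=(y,z)$ and $\zeta=(\xi,\eta)$, and let $\widehat K(\zeta)=\int K(Y)e^{-iY\cdot\zeta}dY$. For a kernel $K$ on $\R^{2n}$ set
\[
T^K_t(f,g)(x)=\int f(x-ty)\,g(x-tz)\,K(y,z)\,dy\,dz .
\]
Let $M$ be the Hardy--Littlewood maximal operator, and let $M_2f=(M|f|^2)^{1/2}$.

By compactness we may assume that $\psi\geq0$ is supported in as small a neighborhood of a point $Y^0\in\Sigma$ as we wish. There $\Sigma$ is the zero set of $\Phi(Y)=Y_*-\phi(Y')$, where $Y_*$ is one of the coordinates and $Y'$ denotes the others, and $d\mu=a(Y')\,dY'$. Given an amplitude $b$ supported in this neighborhood and a function $\beta$ with $\widehat\beta\in C_c^\infty(\R\setminus\{0\})$, put
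\[
K_\la[b](Y)=b(Y')\,\la\beta(\la\Phi(Y)).
\]
A dyadic partition of unity in the variable $\zeta_*$ dual to $Y_*$ gives
\[
\mu=K_1+\sum_{\la=2,4,8,\dots}K_\la,\qquad K_\la=K_\la[a],\qquad \widehat{K_\la}(\zeta)=\widehat\beta(\zeta_*/\la)\,\widehat\mu(\zeta),
\]
for a suitable $\beta$ and a Schwartz function $K_1$. For all $\la\ge1$ and all $L$ we have $|K_\la(Y)|\lesssim\la(1+|Y|)^{-L}$, so
\begin{equation}\label{eq:trivial}
\sup_{t>0}|T^{K_\la}_t(f,g)|\lesssim\la\,Mf\,Mg .
\end{equation}

Call a kernel \emph{negligible} if it is $O(\la^{-L}(1+|Y|)^{-L})$ for every $L$. Its maximal operator is $O(\la^{-L}Mf\,Mg)$. If $t$ is restricted to $[1,2]$, its maximal operator also maps $L^2\times L^2$ to $L^2$ with norm $O(\la^{-L})$. We discard negligible kernels freely. Thus $K_\la$ may be taken to be supported in a fixed ball. Alternatively, since $\widehat\mu$ and its derivatives decay rapidly for $|\zeta|\ge C|\zeta_*|$, it may be taken to have Fourier support in $|\zeta|\sim\la$.

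We shall use the elementary inequality
\begin{equation}\label{eq:sob}
\sup_{1\le t\le2}|U(t)|^2\lesssim\Lambda\int_1^2|U|^2dt+\Lambda^{-1}\int_1^2|U'|^2dt,\qquad\Lambda\ge1 .
\end{equation}
Our first lemma passes from one scale to all scales.

\begin{lemma}\label{lm:scales}
Let $\gamma>0$. Suppose that, for $f,g$ supported in any fixed ball,
\begin{equation}\label{eq:local}
\Big\|\sup_{1\le t\le2}|T_t^{K_\la}(f,g)|\Big\|_2\lesssim\la^{-\gamma}\|f\|_2\|g\|_2,\qquad\la\ge2 .
\end{equation}
Then $\M_\mu$ is bounded from $L^q\times L^q$ to $L^{q/2}$ whenever $2\le q'<2+2\gamma$.
\end{lemma}

\begin{proof}
Fix $\la\geq2$. For $l\in\mathbb Z$, let $f_l^0$ be a smooth truncation of $f$ to the frequencies $|\xi|\le c2^{-l}$, with $c$ small. Define $f_l^1$ so that $f_l^0+f_l^1$ is a smooth truncation to $|\xi|\le C\la2^{-l}$, with $C$ large. Then
\[
|f_l^0|+|f_l^1|\lesssim Mf,\qquad\sum_l\|f_l^1\|_2^2\lesssim(\log\la)\|f\|_2^2 .
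\]
Define $g_l^0$ and $g_l^1$ in the same way. For $2^l\le t<2^{l+1}$, the Fourier support of $K_\la$ shows that, up to negligible terms,
\begin{equation}\label{eq:two}
T_t^{K_\la}(f,g)=T_t^{K_\la}(f,g_l^1)+T_t^{K_\la}(f_l^1,g_l^0).
\end{equation}

From now on take $K_\la$ with compact support. Let $G_l$ be the supremum over $2^l\le t<2^{l+1}$ of the modulus of the first term on the right. On a dyadic cube $Q$ of side $2^l$, it depends only on the values of $f$ and $g_l^1$ on a fixed dilate $Q^*$. Rescaling \eqref{eq:local} gives
\[
\|G_l\|_{L^2(Q)}\lesssim\la^{-\gamma}\Big(\inf_QM_2f\Big)\|g_l^1\|_{L^2(Q^*)} .
\]
Square this and sum over $Q$ and $l$. The function $\mathcal G=(\sum_l G_l^2)^{1/2}/M_2f$ then satisfies
\[
\sup_lG_l\le M_2f\cdot\mathcal G,\qquad\|\mathcal G\|_2\lesssim\la^{-\gamma}(\log\la)^{1/2}\|g\|_2 .
\]
By H\"older's inequality, $\sup_lG_l$ is bounded on $L^r\times L^2$ for each $r>2$, with norm $O(\la^{-\gamma}\log\la)$. By \eqref{eq:trivial}, it is bounded on $L^{r_1}\times L^{r_2}$ for all $r_1,r_2>1$, with norm $O(\la)$. In both cases the target exponent is given by H\"older's relation.

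Choose $\theta$ with $\frac1{1+\gamma}<\theta<\frac2{q'}$. If $r$ is close to $2$, there are $r_1,r_2\in(1,\infty)$ such that
\[
\Big(\frac1q,\frac1q\Big)=\theta\Big(\frac1r,\frac12\Big)+(1-\theta)\Big(\frac1{r_1},\frac1{r_2}\Big).
\]
Linearize the supremum and apply bilinear complex interpolation, which allows target exponents below one \cite[Section 7.2]{Gr}. The norm from $L^q\times L^q$ to $L^{q/2}$ is $O(\la^{1-\theta(1+\gamma)}\log\la)$.

The second term in \eqref{eq:two} is treated symmetrically, with $M_2(Mg)$ in place of $M_2f$. The power of $\la$ is negative, so we may sum over dyadic $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}, boundedness part]
We first prove \eqref{eq:local} for every $\gamma<\frac{n-1}2$. By stationary phase \cite[Chapter VIII]{S93}, and up to a negligible kernel, $\widehat{K_\la}$ is a sum of two terms of the form
\begin{equation}\label{eq:sp}
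e^{-iH(\zeta)}A(\zeta),\qquad|\partial^\alpha A(\zeta)|\lesssim\la^{-\frac{2n-1}2-|\alpha|} .
\end{equation}
Here $A$ is supported where $|\zeta|\sim\la$, in a compact subcone of a cone of normals to $\Sigma$. If $Y(\zeta)=(y(\zeta),z(\zeta))$ is the point with normal $\zeta$, then
\[
H(\zeta)=\zeta\cdot Y(\zeta),\qquad\nabla H(\zeta)=Y(\zeta).
\]
The map $\zeta\mapsto Y(\zeta)$ is bi-Lipschitz on the unit vectors of the cone. We treat one of the two terms.

\medskip\noindent\textit{Decomposition into sectors:} Fix a small $\nu>0$ and let $\e_0=\la^{-1/2+\nu}$. The function $d(\zeta)=\e_0+|y(\zeta)-z(\zeta)|$ is Lipschitz on the unit sphere. Hence we can cover the relevant directions by a Whitney family of caps $\omega$ with bounded overlap. The cap $\omega$ has center $\zeta_\omega=(\xi_\omega,\eta_\omega)$ and radius $c\,d(\zeta_\omega)$, where $c$ is small. Write $Y(\zeta_\omega)=Y_\omega=(y_\omega,z_\omega)$.

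Let $\chi_\omega$ be an associated partition of unity, homogeneous of degree zero, and define $K_\omega$ by $\widehat{K_\omega}=e^{-iH}A\chi_\omega$. It suffices to treat the caps with $\e\le d(\zeta_\omega)<2\e$ for one of $O(\log\la)$ dyadic numbers $\e$. For these caps $|\partial^\alpha\chi_\omega|\lesssim(\e\la)^{-|\alpha|}$ when $|\zeta|\sim\la$.

\medskip\noindent\textit{The estimate for one sector:} Let $\mathcal C_\omega$ be the part of the cone over $\omega$ where $C^{-1}\la\le\zeta\cdot\zeta_\omega\le C\la$. This set is convex, and for $C$ large it contains the support of $\widehat{K_\omega}(t\,\cdot)$ for $\frac12\le t\le4$. We claim that
\begin{equation}\label{eq:sector}
\Big\|\sup_{1\le t\le2}|T_t^{K_\omega}(f,g)|\Big\|_2^2\lesssim\la^{1-n+2\nu}\e^{n-2}\int_{\mathcal C_\omega}|\widehat f(\xi)\widehat g(\eta)|^2\,d\zeta .
\end{equation}

Put $\kappa=\e+|\xi_\omega+\eta_\omega|$. On $\mathcal C_\omega$ we have
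\[
|H(\zeta)|=|\xi\cdot(y(\zeta)-z(\zeta))+(\xi+\eta)\cdot z(\zeta)|\lesssim\kappa\la .
\]
By \eqref{eq:sob} with $\Lambda=\kappa\la$, the left side of \eqref{eq:sector} is at most a constant times $\kappa\la\sum\|U\|_{L^2(\R^{n+1})}^2$. The sum is over two functions of the form
\[
U(x,t)=\int_{\mathcal C_\omega}e^{i(x\cdot(\xi+\eta)-tH(\zeta))}B(t,\zeta)\widehat f(\xi)\widehat g(\eta)\,d\zeta ,
\]
where $B$ is supported in $\frac12\le t\le4$ and $|\partial_t^jB|\lesssim\la^{-(2n-1)/2}$.

Set $D_v=\{\xi:(\xi,v-\xi)\in\mathcal C_\omega\}$ and $w_{v,\tau}(\xi)=(1+|\tau+H(\xi,v-\xi)|)^{-2}$. The Fourier transform of $U$ in $(x,t)$ satisfies
\[
|\widehat U(v,\tau)|\lesssim\la^{-\frac{2n-1}2}\int_{D_v}|\widehat f(\xi)\widehat g(v-\xi)|\,w_{v,\tau}(\xi)\,d\xi .
\]
Apply Cauchy--Schwarz with the weight $w_{v,\tau}$, and integrate in $\tau$ and $v$. This gives
\begin{equation}\label{eq:CS}
\|U\|_2^2\lesssim\la^{1-2n}\Big(\sup_{v,\tau}\int_{D_v}w_{v,\tau}\Big)\int_{\mathcal C_\omega}|\widehat f(\xi)\widehat g(\eta)|^2d\zeta .
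\end{equation}

If $\xi\in D_v$, then for some $s\sim\la$ we have
\[
\xi=s\xi_\omega+O(\e\la),\qquad v=s(\xi_\omega+\eta_\omega)+O(\e\la).
\]
These conditions confine $s$ to an interval of length $O(\e\la/\kappa)$. So the convex set $D_v$ is covered by $O(1/\kappa)$ balls of radius $\e\la$.

Suppose that $|y_\omega-z_\omega|\ge\e_0$. The gradient of $\xi\mapsto H(\xi,v-\xi)$ is $y(\zeta)-z(\zeta)$. Its component in the direction of $y_\omega-z_\omega$ is at least $\e/4$ on $D_v$, because $c$ is small. Integrating first in that direction, we get
\[
\int_{D_v}w_{v,\tau}\lesssim\e^{-1}\cdot\kappa^{-1}(\e\la)^{n-1}.
\]
Otherwise $\e\le2\e_0$. Then $|D_v|\lesssim\kappa^{-1}(\e\la)^n$ gives the same bound with the extra factor $\e^2\la\lesssim\la^{2\nu}$. Inserting this in \eqref{eq:CS} and multiplying by $\kappa\la$ proves \eqref{eq:sector}.

\medskip\noindent\textit{Summation over the sectors:} For $|Y-Y_\omega|\ge C\e$, integration by parts gives
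\[
|K_\omega(Y)|\lesssim_L\la^{2n}(\e\la|Y-Y_\omega|)^{-L}.
\]
Since $\e^2\la\gtrsim\la^{2\nu}$, the kernel $K_\omega$ differs by a negligible kernel from its restriction $\widetilde K_\omega$ to the ball $|Y-Y_\omega|\le C\e$. There are $O(\la^n)$ caps, so we may pass between $K_\omega$ and $\widetilde K_\omega$ at will.

Tile $\R^n$ by cubes $Q$ of side $\e$ with centers $c_Q$, and write $f_Q=f\chi_Q$. We have $|y-z|\lesssim\e$ on the support of $\widetilde K_\omega$. So, for $1\le t\le2$ and a fixed dilate $Q^*$ of $Q$,
\[
T_t^{\widetilde K_\omega}(f,g)=\sum_QT_t^{\widetilde K_\omega}(f_Q,g_{Q^*}).
\]
The term indexed by $Q$ vanishes at $x$ unless $|Y_\omega-t^{-1}(x-c_Q,x-c_Q)|\lesssim\e$. For given $Q$, $x$ and $t$, only $O(1)$ caps satisfy this, because $Y(\cdot)$ is bi-Lipschitz. Therefore
\[
\sup_{1\le t\le 2}\Big|\sum_\omega T_t^{\widetilde K_\omega}(f_Q,g_{Q^*})\Big|^2\lesssim\sum_\omega\sup_{1\le t\le 2}\big|T_t^{\widetilde K_\omega}(f_Q,g_{Q^*})\big|^2 .
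\]
Integrate in $x$, and use \eqref{eq:sector} together with the bounded overlap of the sets $\mathcal C_\omega$. As $n\ge2$, the result is $O(\la^{1-n+2\nu}\|f_Q\|_2^2\|g_{Q^*}\|_2^2)$. Finally,
\[
\sum_Q\|f_Q\|_2\|g_{Q^*}\|_2\lesssim\|f\|_2\|g\|_2 ,
\]
so the triangle inequality proves \eqref{eq:local} for every $\gamma<\frac{n-1}2$. By Lemma \ref{lm:scales},
\begin{equation}\label{eq:diag}
\M_\mu:L^q\times L^q\to L^{q/2}\qquad\text{for }\tfrac{n+1}n<q\le2 .
\end{equation}

\medskip\noindent\textit{The case $p_2=\infty$:} We have $\M_\mu(f,g)\le\|g\|_\infty\M_\mu(|f|,1)$. Each term \eqref{eq:sp} contributes to $\M_\mu(f,1)$ the operator $\sup_t|f*k_t|$, where
\[
k_t=t^{-n}k(\cdot/t),\qquad\widehat k(\xi)=e^{-iH(\xi,0)}A(\xi,0).
\]
By \eqref{eq:sob} on each dyadic interval and Plancherel's theorem, its $L^2$ norm is $O(\la^{1-n})$.

We use the following estimate of Seeger, Sogge and Stein \cite{SSS}, \cite[Chapter IX]{S93}. Let $h$ be smooth, real and homogeneous of degree one on $\R^n\setminus\{0\}$, and let $\mathfrak b$ be a symbol of order zero supported in $|\xi|\sim\la$. Then the kernel of $e^{ih}\mathfrak b$ has $L^1$ norm $O(\la^{(n-1)/2})$.

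It follows that $\|k\|_1\lesssim\la^{-n/2}$, and that each derivative of $k_t$ in $x$ or in $t\in[1,2]$ costs a factor $\la$. Also $|k(x)|\lesssim|x|^{-n-1}$ for large $|x|$, by integration by parts. Since $n\ge2$, we obtain
\[
\int\sup_{1\le t\le2}|k_t|\lesssim1,\qquad\int\sup_{1\le t\le2}|\nabla k_t|\lesssim\la,\qquad\int_{|x|>R}\sup_{1\le t\le2}|k_t|\lesssim R^{-1}.
\]
After rescaling, these bounds give
\[
\int_{|x|>2|v|}\sup_{t>0}|k_t(x-v)-k_t(x)|\,dx\lesssim\sum_{l\in\mathbb Z}\min\Big(\frac{\la|v|}{2^l},1,\frac{2^l}{|v|}\Big)\lesssim\log\la .
\]
By vector-valued Calder\'on--Zygmund theory, $\sup_t|f*k_t|$ is of weak type $(1,1)$ with constant $O(\log\la)$. Interpolating with the $L^2$ bound and summing over $\la$ proves \eqref{eq:bound} for $1<p_1\le2$ and $p_2=\infty$. The case $p_1=\infty$, $1<p_2\le 2$ is symmetric, and the case $p_1=p_2=\infty$ is trivial.

\medskip\noindent\textit{Conclusion:} By Fatou's lemma these bounds extend to continuous functions. Since $\mu\ge0$, H\"older's inequality gives
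\[
\M_\mu(f_0^{1-\theta}f_1^\theta,g_0^{1-\theta}g_1^\theta)\le\M_\mu(f_0,g_0)^{1-\theta}\M_\mu(f_1,g_1)^\theta
\]
for nonnegative functions. Hence the set of points $(1/p_1,1/p_2)$ at which \eqref{eq:bound} holds is convex. It contains the origin. By \eqref{eq:diag} and the previous step, it also contains $s(1,0)$, $s(0,1)$ and $s(\frac n{n+1},\frac n{n+1})$ for all $s<1$ close to $1$. So it contains the region \eqref{eq:range}.
\end{proof}

To prove Theorem \ref{th:2} we need to record which directions see curvature. For $Y\in\Sigma$ and $V\in\R^{2n}$ define
\[
\rho_Y(V)=\Big(V\cdot\nabla\Phi(Y),\ \nabla^2\Phi(Y)(V,\cdot)\big|_{T_Y\Sigma}\Big).
\]
This consists of the value and the gradient of the function $V\cdot\nabla\Phi$ on $\Sigma$. Using the coordinates $Y'$, we regard it as a vector in $\R^{2n}$. The kernel of $\rho_Y$ is the null space of the second fundamental form. Thus $k$ nonvanishing curvatures give $\operatorname{rank}\rho_Y\ge k+1$. A different choice of defining function changes $\rho_Y$ only by an invertible map of its target.

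In the next two lemmas, $0<\e\le1$, the amplitude $b$ satisfies $|\partial^\alpha b|\lesssim\e^{-|\alpha|}$, and $f,g$ are supported in a fixed ball.

\begin{lemma}\label{lm:rank}
Let $s\ge3$. Suppose that at each $Y\in\Sigma$ above the support of $b$ there are vectors $V_1,\dots,V_s$ with $|\rho_Y(V_1)\wedge\dots\wedge\rho_Y(V_s)|\gtrsim\e$. Suppose also that these $s$ vectors all have the same one of the forms
\[
\text{\rm(a) }V_i=(v_i,0),\qquad\text{\rm(b) }V_i=(0,v_i),\qquad\text{\rm(c) }V_i=(v_i,v_i)+\tau_iY,
\]
with $|v_i|,|\tau_i|\lesssim1$. Then
\[
\big\|T_t^{K_\la[b]}(f,g)\big\|_{L^2(\R^n\times[1,2])}\lesssim\e^{-C}\la^{-\frac{s-1}2}\|f\|_2\|g\|_2 .
\]
\end{lemma}

\begin{proof}
We start with a standard fact about Radon transforms; compare \cite[Chapter XI]{S93}. Let $\Theta(X,W)$ be smooth. Let $B$ be supported in a fixed compact set, with $|\partial^\alpha B|\lesssim\e^{-|\alpha|}$, and put
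\[
\mathcal RF(X)=\int B(X,W)\,\la\beta(\la\Theta(X,W))\,F(W)\,dW .
\]
Suppose that at each point of the support of $B$ the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\Theta&\Theta_W\\ \Theta_X&\Theta_{XW}\end{pmatrix}
\end{equation}
has a minor of order $s+1$ with modulus $\gtrsim\e$. Then $\|\mathcal R\|_{L^2\to L^2}\lesssim\e^{-C}\la^{-(s-1)/2}$.

Indeed, for every $r\in[1,2]$,
\[
\mathcal RF(X)=\frac\la{2\pi}\iint e^{i\la r\theta\Theta(X,W)}\,r\widehat\beta(r\theta)B(X,W)F(W)\,d\theta\,dW .
\]
The mixed Hessian of $r\theta\Theta$ in $(r,X)$ and $(\theta,W)$ is \eqref{eq:matrix}, up to factors of size one in its rows and columns. Cut the amplitude into $O(\e^{-C})$ pieces supported in balls of radius $c\e$. On each piece one fixed minor is large, and we freeze the variables that it does not involve. H\"ormander's theorem \cite{H73} then bounds the oscillatory integral operator by $\e^{-C}\la^{-(s+1)/2}$. The constant is polynomial in $1/\e$ because, in the $TT^*$ proof of that theorem, the phase has gradient at least $c\e$ times the distance between the two points. Integrating in $r$ proves the fact.

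We turn to the lemma. We may assume $\e\ge\la^{-1/2}$, since otherwise the trivial bound $O(\la)$ suffices. Cutting $b$ into $O(\e^{-C})$ pieces, we may assume that the same case occurs throughout its support. Up to a negligible kernel, we may also insert a smooth cutoff to $|\Phi|\le c\e$. It is then enough to check the condition on \eqref{eq:matrix} where $\Phi=0$.

In case (c), take $X=(x,t)$ and $F=f\otimes g$, and let $\Theta=\Phi(Y)$ with $Y=t^{-1}((x,x)-W)$. The derivative of $\Theta$ in the direction $(v_i,-\tau_i)$ is $t^{-1}V_i\cdot\nabla\Phi$. Split the $W$-directions into those that move $Y$ along $\Sigma$ and one transversal direction. The first row of \eqref{eq:matrix} then vanishes except in the transversal column, where it has size one. In the remaining columns, the row for $(v_i,-\tau_i)$ is $\rho_Y(V_i)$, up to factors of size one. This gives the required minor, and hence the lemma in this case.

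In case (a), Cauchy--Schwarz in $z$ gives
\[
|T_t^{K_\la[b]}(f,g)(x)|\lesssim\|g\|_2\,\Big\|\int K_\la[b](y,z)f(x-ty)\,dy\Big\|_{L^2(dz)} .
\]
The integral on the right defines an operator from functions on $\R^n$ to functions of $W=(x,z,t)$. It is the adjoint of an operator $\mathcal R$ with $\Theta(X,W)=\Phi(t^{-1}(x-X),z)$. The derivative of $\Theta$ in the $X$-direction $v_i$ is $-t^{-1}V_i\cdot\nabla\Phi$, and the variables $(x,z)$ move $Y$ in all directions. So the same computation gives the minor. Case (b) is symmetric.
\end{proof}

The next lemma shows that small sets contribute little. Write $Y=(\overline Y,u)$, where $\overline Y=(y_1,y_2,z_1,z_2)$. The splitting of the multiplier in the proof is borrowed from Grafakos, He and Slav\'ikov\'a \cite{GHS}.

\begin{lemma}\label{lm:small}
Suppose that $Y_*$ is one of the coordinates of $\overline Y$, and that the slices of $\Sigma$ with $u$ fixed have nonvanishing Gaussian curvature in $\R^4$ near $Y^0$. If the support of $b$ has measure at most $\delta$, then for $1\le t\le2$
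\[
\big\|T_t^{K_\la[b]}(f,g)\big\|_2\lesssim\big(\delta^{1/4}\la^{-1/2}+\e^{-C}\la^{-1}\big)\|f\|_2\|g\|_2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $m^u(\overline\xi,\overline\eta)$ be the Fourier transform of $K_\la[b](\cdot,u)$ on $\R^2\times\R^2$. Let $\delta_u$ be the measure of the corresponding slice of the support of $b$, so that $\int\delta_u\,du\le\delta$. Let $E^u$ be the set of vectors $\overline\zeta=(\overline\xi,\overline\eta)$ of length at most $C\la$ that are normal to the slice at a point above that support. Then $|E^u|\lesssim\la^4\delta_u$. Stationary phase in three variables gives
\[
|m^u(\overline\zeta)|\lesssim\la^{-3/2}\chi_{E^u}(\overline\zeta)+\e^{-C}\la^{-2}(1+|\overline\zeta|/\la)^{-3}.
\]

Let $G^u$ be the set of $\overline\eta$ for which the section $\{\overline\xi:(\overline\xi,\overline\eta)\in E^u\}$ has measure greater than $\la^2\delta_u^{1/2}$. By Chebyshev's inequality, $|G^u|\lesssim\la^2\delta_u^{1/2}$. Put $m_2^u=m^u\chi_{G^u}(\overline\eta)$ and $m_1^u=m^u-m_2^u$. Then
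\begin{equation}\label{eq:sections}
\sup_{\overline\eta}\int|m_1^u|^2d\overline\xi+\sup_{\overline\xi}\int|m_2^u|^2d\overline\eta\lesssim\la^{-1}\delta_u^{1/2}+\e^{-2C}\la^{-2}.
\end{equation}

Let $K_\la[b]=J_1+J_2$ be the corresponding splitting of the kernel. Both parts vanish for $u$ outside a bounded set. Cauchy--Schwarz in $y$ and Plancherel's theorem in $x$ give
\[
\|T_1^{J_1}(f,g)\|_2^2\le\|f\|_2^2\|g\|_2^2\,\sup_\eta\int\Big|\int J_1(y,z)e^{-iz\cdot\eta}dz\Big|^2dy .
\]
Apply Plancherel's theorem in $(y_1,y_2)$ and Cauchy--Schwarz in $(z_3,\dots,z_n)$. The supremum is then at most a constant times $\int\sup_{\overline\eta}\int|m_1^u|^2\,d\overline\xi\,du$. By \eqref{eq:sections}, this is $O(\la^{-1}\delta^{1/2}+\e^{-2C}\la^{-2})$. For $J_2$ we exchange the roles of $y$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}, boundedness part]
We have $t\partial_tT_t^K=T_t^{\dot K}$ with $\dot K=-\operatorname{div}(YK)$. Moreover,
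\[
Y\cdot\nabla\Phi=\Phi+\phi-Y'\cdot\nabla\phi .
\]
Hence $\la^{-1}\dot K_\la$ is a finite sum of kernels $K_\la[b]$, for various $\beta$, whose amplitudes have bounded derivatives. By \eqref{eq:sob} with $\Lambda=\la$, the estimate \eqref{eq:local} follows once we prove, for all such kernels, that
\begin{equation}\label{eq:goal}
\big\|T_t^{K_\la[b]}(f,g)\big\|_{L^2(\R^n\times[1,2])}\lesssim\la^{-\frac12-\gamma}\|f\|_2\|g\|_2 .
\end{equation}

The ranks of $\rho_{Y^0}$ on $\R^n\times\{0\}$ and on $\{0\}\times\R^n$ add up to at least $k+1$. Let $s$ be the larger of them, so that $s\ge\lfloor k/2\rfloor+1$. If $s\ge3$, then Lemma \ref{lm:rank} applies near $Y^0$ with $\e=1$, and gives \eqref{eq:goal} with $\gamma=s/2-1$. Lemma \ref{lm:scales} then gives boundedness for $2\le q'<s$. This proves the theorem for $k\ge4$.

In the remaining case both ranks equal $2$, and $\rho_{Y^0}$ has rank $4$. For a generic pair $e_1,e_2\in\R^n$, the four vectors $\rho_{Y^0}(e_i,0)$ and $\rho_{Y^0}(0,e_i)$ are independent. The problem is invariant under a linear change of variables applied to both $y$ and $z$. So we may assume that $e_1,e_2$ are the first two coordinate vectors.

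The $\overline Y$-space is now a complement of $\ker\rho_{Y^0}$, and this kernel lies in $T_{Y^0}\Sigma$. Thus the $\overline Y$-space is not tangent to $\Sigma$, and we may choose $Y_*$ among its coordinates. Its intersection with $T_{Y^0}\Sigma$ is a complement of the null space of the second fundamental form. Hence the slices are curved near $Y^0$, as Lemma \ref{lm:small} requires. Define
\[
D(Y)=|\rho_Y(y-z,0)|,\qquad Y\in\Sigma .
\]

\medskip\noindent\textit{The set where $D\ge\e$:} Let $\Pi_1$ be the plane spanned by the vectors $\rho_Y(e_i,0)$, and $\Pi_2$ the plane spanned by the vectors $\rho_Y(e_i,e_i)$. These four vectors are uniformly independent near $Y^0$. So $\rho_Y(y-z,0)$ is at distance $\gtrsim D(Y)$ from at least one of the two planes.

If that plane is $\Pi_1$, we use the vectors $(e_1,0)$, $(e_2,0)$, $(y-z,0)$, which have the form (a). If it is $\Pi_2$, we use $(e_1,e_1)$, $(e_2,e_2)$ and $(y-z,0)=Y-(z,z)$, which have the form (c). Thus the hypothesis of Lemma \ref{lm:rank} holds with $s=3$ wherever $D\ge\e$.

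\medskip\noindent\textit{The set where $D\le2\e$:} We claim that this set has measure $O(\e^{1/6})$. Write $\nabla\Phi=(\Phi_y,\Phi_z)$. Since $\rho_{Y^0}(e_1,0)\ne0$, either the function $\partial_{y_1}\Phi$ or its gradient on $\Sigma$ is nonzero at $Y^0$. The same holds for $\partial_{y_1}\Phi+\partial_{z_1}\Phi$, since $\rho_{Y^0}(e_1,e_1)\ne0$. Therefore the set where
\[
\min(|\Phi_y|,|\Phi_y+\Phi_z|)\le\e^{1/6}
\]
has measure $O(\e^{1/6})$, and we discard it.

Consider the function $h=(y-z)\cdot\Phi_y$ on $\Sigma$. We have $|h|\le D$. For a unit tangent vector $(\dot y,\dot z)$,
\[
dh(\dot y,\dot z)=\Phi_y\cdot(\dot y-\dot z)+O(D).
\]
The linear form on the right, restricted to $T_Y\Sigma$, has norm
\[
\frac{|(\Phi_y,-\Phi_y)\wedge(\Phi_y,\Phi_z)|}{|\nabla\Phi|}=\frac{|(\Phi_y,-\Phi_y)\wedge(0,\Phi_y+\Phi_z)|}{|\nabla\Phi|}\ge\frac{|\Phi_y|\,|\Phi_y+\Phi_z|}{|\nabla\Phi|}.
\]
So, for small $\e$, at each remaining point we have $|h|\le2\e$ and $|dh|\gtrsim\e^{1/3}$. On a ball of radius $c\e^{1/3}$ about such a point, a fixed directional derivative of $h$ is $\gtrsim\e^{1/3}$. The set $\{|h|\le2\e\}$ therefore occupies a proportion $O(\e^{1/3})$ of the ball. Covering the remaining points by such balls with bounded overlap proves the claim.

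\medskip\noindent\textit{Conclusion:} Split $b$ by a smooth cutoff in $D^2/\e^2$ into a part supported where $D\ge\e$ and a part supported where $D\le2\e$. Apply Lemma \ref{lm:rank} to the first part and Lemma \ref{lm:small} to the second. The left side of \eqref{eq:goal} is then at most a constant times
\[
\big(\e^{-C}\la^{-1}+\e^{1/24}\la^{-1/2}\big)\|f\|_2\|g\|_2 .
\]
The choice $\e=\la^{-1/(4C)}$ gives \eqref{eq:goal} for some $\gamma>0$, and Lemma \ref{lm:scales} completes the proof.
\end{proof}

\section*{Counterexamples}

The measures below are positive. So the step functions that we use may be replaced by smooth majorants with comparable norms.

\begin{proof}[Proof of Theorem \ref{th:1}, counterexample part]
By symmetry, suppose that $\frac n{p_1}+\frac1{p_2}\ge n$. This forces $p_1<\infty$. Let $\mu$ be the surface measure of the ellipsoid
\[
|y|^2+|y-z|^2=1 .
\]
In the variables $y$ and $v=y-z$ this is the unit sphere. The coarea formula shows that, for $f,g\ge0$, the average in \eqref{eq:M} is comparable to
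\begin{equation}\label{eq:slice}
\int_{|y|<1}f(x-ty)(1-|y|^2)^{\frac{n-2}2}\int_{\mathbb S^{n-1}}g\big(x-ty+t\sqrt{1-|y|^2}\,\vartheta\big)\,d\vartheta\,dy .
\end{equation}

Let $f$ be the indicator function of the unit ball. For a large integer $N$ put
\[
g=\sum_{j=5}^N2^{-j(n-1)/p_2}\chi_{S_j},\qquad S_j=\{x:\,||x|-2^j|\le6\}.
\]
The shells $S_j$ are disjoint, so $\|g\|_{p_2}\lesssim N^{1/p_2}$.

Given $x$ with $2^j\le|x|<2^{j+1}$, where $5\le j\le N$, choose $t^2=|x|^2+4^j$. If $|x-ty|\le1$, then
\[
\big|t^2(1-|y|^2)-4^j\big|=\big||x|^2-|ty|^2\big|\le2|x|+1\le5\cdot2^j .
\]
Hence $1-|y|^2\sim1$ and $|t\sqrt{1-|y|^2}-2^j|\le5$. So the argument of $g$ in \eqref{eq:slice} lies in $S_j$ for every $\vartheta$. These points $y$ fill a ball of measure $\sim2^{-jn}$, and we get
\[
\M_\mu(f,g)(x)\gtrsim2^{-jn-j(n-1)/p_2}.
\]
It follows that
\[
\|\M_\mu(f,g)\|_p^p\gtrsim\sum_{j=5}^N2^{jp\left(\frac n{p_1}+\frac1{p_2}-n\right)}\gtrsim N .
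\]
Thus \eqref{eq:bound} would imply $N^{1/p}\lesssim N^{1/p_2}$. This is false for large $N$, since $p_1<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}, counterexample part]
Let $\Sigma\subset\R^{2n}$ be the saddle
\[
z_1-1=(y_1-1)\,y_2 .
\]
It has exactly two nonvanishing principal curvatures at every point. Let $\psi\ge0$ equal $1$ near the point where $y_1=z_1=1$ and all other coordinates vanish. For small $\delta>0$, let $f=g$ be the indicator function of the set $\{|x_1|\le\delta,\ |x|\le2\}$. Then $\|f\|_2\|g\|_2\sim\delta$.

Given $x$ with $|x|\le1$ and $\delta\le x_1\le\frac12$, choose $t=x_1$. Consider the points of $\Sigma$ at which $|y_1-1|\le c\delta/x_1$ and all coordinates other than $y_1,z_1$ have modulus at most $c$. They form a set of measure $\sim\delta/x_1$. On this set we also have $|z_1-1|\le c\delta/x_1$, and so $f(x-ty)g(x-tz)=1$. Therefore
\[
\|\M_\mu(f,g)\|_1\gtrsim\int_\delta^{1/2}\frac\delta{x_1}\,dx_1\sim\delta\log\frac1\delta .
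\]
Letting $\delta\to0$ shows that $\M_\mu$ is not bounded from $L^2\times L^2$ to $L^1$.
\end{proof}

\end{document}
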